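# Top-k Document Retrieval in Optimal Time with O(n log log D) Bits of Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(n\log\log D)$ bits on top of the document array suffice to report the $k$ documents in which a pattern is most frequent, sorted and with their frequencies, in $O(k)$ time and $O(k)$ array accesses. This gives optimal reporting time in $|CSA|+(1+o(1))n\log D$ bits, and in $|CSA|+o(n\log D)$ bits whenever $\log\sigma=o(\log D)$. The redundancy is optimal for the underlying problem on coloured trees. Using the structure of the text, we also obtain an $O(n\log\sigma)$-bit index with $O(\log^\varepsilon n)$ time per document for every alphabet.

## 1. Known and new results

A collection of $D\ge2$ documents is concatenated into a text $T$ of length $n$, each document followed by a separator #. The alphabet, including #, has size $\sigma$, where $2\le\sigma\le n$. A query is a pattern $P$ of length $p$ without #, and an integer $1\le k\le D$. The answer lists the $k$ documents in which $P$ occurs most often, in non-increasing order of frequency. Ties are arbitrary, and documents not containing $P$ are never reported.

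A compressed suffix array (CSA) occupies $\mathsf C=|CSA|$ bits, finds the suffix-array interval of $P$ in time $t_s$, and returns a suffix-array entry in time $t_{SA}$. The *document array* $A$ stores in $A[i]$ the document of the $i$-th smallest suffix.

We use a word RAM with $\Theta(\log n)$-bit words. Query bounds are deterministic and worst-case. Temporary memory proportional to the query time is not counted, and we do not optimize construction time. Logarithms are binary, $\log\log D$ means $\max(1,\log\log D)$, and $\varepsilon\in(0,1]$ is any constant.

### Previous results

| Source | Space in bits | Query time, $O(\cdot)$ |
|---|---|---|
| Hon, Shah, Thankachan [1] | $\mathsf C+(2+o(1))n\log D$ | $t_s+k\log\log n+\mathrm{poly}\log\log n$ |
| Hon, Shah, Thankachan [1] | $\mathsf C+(1+o(1))n\log D$ | $t_s+k(\log\sigma\log\log n)^{1+\varepsilon}+\mathrm{poly}\log\log n$ |
| Navarro, Nekrich [3] | $O(n\log\sigma+n\log D)$ | $p+k$ |
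| Navarro, Thankachan [4] | $\mathsf C+n\log D+o(n\log\sigma+n\log D)$ | $t_s+k\log^*k$ |
| Navarro, Nekrich [5] | $\mathsf C+O(n\log\log n)$ | $t_s+k(t_{SA}+\log\log n)$ |
| Hon et al. [6] | $2\mathsf C+O(n)$ | $t_s+k\,t_{SA}\log k\log^\varepsilon n$ |

There is also an index of $\mathsf C+o(n)$ bits with $O(t_{SA}\log^2k\log^\varepsilon n)$ time per document [4], and [5] has faster bounds for long patterns on particular CSAs. We do not subsume these two results.

### New results

**Theorem 1.** Consider an ordered tree with $n$ leaves and no unary nodes. Its leaves are coloured by an array $A[1..n]$ with $D\le n$ colours. There is an index of $O(n\log\log D)$ bits that, given $k$ and the leaf interval of a node, returns the $k$ most frequent colours below that node, sorted and with their frequencies. It takes $O(k)$ time plus $O(k)$ accesses to $A$.

**Corollary 2.** Top-$k$ document retrieval can be solved with:

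- **(a)** $\mathsf C+n\log D+O(n\log\log D)$ bits and time $O(t_s+k)$;
- **(b)** $\mathsf C+O(n\log\log D)$ bits and time $O(t_s+k\,t_{SA})$;
- **(c)** $\mathsf C+O(n(\log\sigma)^{1-\varepsilon}(\log D)^{\varepsilon})$ bits and time $O(t_s+k)$.

Part (a) improves both main theorems of [1], and the $k\log^*k$ bound of [4], to optimal reporting time. Part (b) improves both terms of overhead in [5]. With the CSA of [15], part (c) gives time $O(p+k)$ for all patterns in $o(n\log D)$ bits whenever $\log\sigma=o(\log D)$.

**Theorem 3.** There is an index of $O(n\log\sigma)$ bits with query time $O(p+k\log^\varepsilon n)$.

The index of [5] fits in this space only when $\log\sigma=\Omega(\log\log n)$. For smaller alphabets, including constant ones, the best previous time I know of is $O(p+k\log k\log^\varepsilon n)$ [6].

**Theorem 4.** For all $2\le D\le n$ there is a tree for which any deterministic index solving the problem of Theorem 1 with at most $tk$ accesses to $A$, where $t\ge1$, needs $\Omega((n/t)\log\log D)-O(n)$ bits. This holds with unlimited computation, and even if the output is an unordered set.

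So the space in Theorem 1 is optimal as $D\to\infty$. Theorem 4 concerns coloured trees and is not a lower bound for text indexes.

**Credit for ideas.** Links, precomputed answers and fringe leaves come from Hon, Shah and Vitter [2]. Naming documents by short fringe offsets follows [4, 6, 7]. The main new ingredient is Lemma 8, which lets all values of $k$ share one space budget.

## 2. Tools

**F1 (bit vectors [8]).** Fix a constant $c$. A bit vector of length $U\le n\log^c n$ with at most $m$ ones can be stored in $O(m\log(2+U/m)+n/\log^c n)$ bits, with constant-time rank and select for both bit values. By unary coding, the same bound supports prefix sums of $m$ non-negative integers with sum at most $U$. It also lets us address $m$ records of total length $B$ using $O(m+B)+o(n)$ bits.

**F2 (integer codes).** In Elias $\gamma$-code, at most $m$ positive integers with sum at most $U=n^{O(1)}$ take $O(m\log(2+U/m))$ bits. They are decoded sequentially in constant time each. Elias–Fano coding stores an increasing sequence of $m$ integers below $U$ within the same bound, with constant-time access.

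**F3 (trees [9]).** A tree of $O(n)$ nodes can be stored as balanced parentheses in $O(n)$ bits. It supports parent, children, depth, lowest common ancestor, leaf selection, leaf intervals, and conversion to and from preorder and postorder numbers, all in constant time.

**F4 (minima and listing).** For an array of length $m$, there is an $O(m)$-bit structure that returns the position of a range minimum in constant time without reading the array [10]. With $O(m)$ bits and a $D$-bit scratch array, the distinct colours of a range can be listed using constant time and $O(1)$ array accesses per colour [11, 12].

All lookup tables below take $O(n)$ bits. Scratch arrays are counted in the space and are reset after use.

## 3. Paths, versions and epochs

Make the tree binary by adding nodes. Every original leaf interval remains the interval of a node. Write $I(v)=[l(v),r(v)]$ for the leaf interval of $v$, $|v|$ for its length, and $f(v,d)$ for the number of leaves of colour $d$ in it.

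This section applies to two parameter settings:

- for Theorem 1, $H=2\lceil\log D\rceil+4$ and $F=H$;
- for Theorem 3, $H=2\lceil\log n\rceil+4$ and $F=H^2$.

In both, $DH\le2^H$ and $H=O(\log n)$.

### 3.1 Paths

The *class* of $v$ is $c(v)=\min(\lfloor\log|v|\rfloor,H)$. Class $H$ occurs only in the first setting.

Join $v$ to a child $u$ if $u$ is its only child of class $c(v)$ and $\lfloor|u|/2^H\rfloor=\lfloor|v|/2^H\rfloor$. The other child is then the *side child* of $v$. The joins partition the nodes into paths. For a path $\pi$, let $\mu(\pi)=|\mathrm{top}(\pi)|-|\mathrm{bottom}(\pi)|$. Note that $\mu(\pi)<2^H$.

**Lemma 5.**

1. For $c<H$, the tops of the paths of class $c$ have disjoint intervals, so there are at most $n/2^c$ of them. There are $O(n/2^H)$ paths of class $H$.
2. A side child is a top and has smaller class than its parent. The sizes of all side children sum to $\sum_\pi\mu(\pi)\le nH$.
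3. Number the nodes path by path, taking paths in preorder of their tops and each path from top to bottom. With $O(n)$ bits, the number of a node and the top of its path can be found in constant time.

*Proof.* (1) A node of class $c<H$ has at most one child of class $c$, and is joined to it. So two nodes of class $c$, one above the other, lie on the same path.

The nodes of class $H$ form a tree with at most $n/2^H$ leaves. It splits into at most $2n/2^H$ non-branching chains. A chain along which the size grows by $\mu$ is cut at most $1+\mu/2^H$ times by the floor condition. These growths come from disjoint subtrees, so they sum to at most $n$.

(2) The first claim follows from the definition. Classes never decrease towards the root, so each leaf lies in at most $H$ side children.

(3) Mark both parentheses of every top, and store the tree formed by the marked parentheses. Take the last marked parenthesis at or before the opening parenthesis of $v$. If it opens a node, that node is the top of $v$'s path. If it closes a node, the top is that node's parent in the marked tree. Prefix sums of path lengths and a depth difference then give the number of $v$. ∎

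### 3.2 Versions

A colour $d$ is *frequent* at $v$ if $f(v,d)\ge F$. Let $M(v)\le\min(D,|v|/F)$ be the number of frequent colours. Lemma 5(1) gives
$$\sum_\pi M(\mathrm{top}(\pi))=O(nH/F).\tag{1}$$

Sweep each path upwards. At its bottom, create a *version* for every frequent colour. At each later node, create a version for every frequent colour that occurs in the side child. A version of $d$ created at $v$ has *weight* $f(v,d)$ and replaces the previous version of $d$ on the path. The versions of one node are created in non-increasing order of weight.

Order the live versions by decreasing weight, with older versions first among ties. The *rank* of a version is its position in this order. A creation moves one colour forward, or inserts it. This adds one to the ranks of a consecutive block of other versions, which we say it *overtakes*. Hence **the rank of a version never decreases while it is live**.

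"At $v$" refers to the state after all creations of $v$. The live versions at $v$ are exactly its frequent colours, with their frequencies. For $K=2^j$, let $B_j(v)$ be the set of versions whose rank at $v$ lies in $[K,2K)$. We call it *band* $j$. The nodes at which a given version lies in band $j$ are consecutive.

### 3.3 Epochs and runs

*Level* $j$ is present on $\pi$ if $K=2^j\le M(\mathrm{top}(\pi))$. There are fewer than $H$ levels.

For a present level put $\Delta=KH^3$. An *epoch* is a maximal set of nodes of $\pi$ with the same value of $\lfloor|v|/\Delta\rfloor$. Let $u$ and $z$ be its lowest and highest nodes.

- If $|u|<\Delta$, the epoch is *initial*. Its *fringe* is $I(z)$ and its *checkpoint* is empty.
- Otherwise its fringe is $I(z)\setminus I(u)$. Its checkpoint lists the first $\min(2K,M(u))$ live versions at $u$, in rank order.

In both cases the fringe has fewer than $\Delta$ leaves.

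**Lemma 6.**

1. The sum of $K$ over all epochs, on all paths and levels, is $O(nH/F)$.
2. The checkpoints have $O(n/H)$ entries in total.
3. For $h\ge K$, a set of at most $h$ fringe leaves can be stored in $O(h\log H)$ bits. Given any node of the epoch, it can be decoded in constant time per leaf.

*Proof.* (1) A level has at most $2+\mu(\pi)/\Delta$ epochs on $\pi$. So $\pi$ contributes at most $4M(\mathrm{top}(\pi))+\mu(\pi)/H^2$. Apply (1), Lemma 5(2) and $F\le H^2$.

(2) A path of class below $H$ has at most $|\mathrm{top}(\pi)|/\Delta$ non-initial epochs per level. It therefore has at most $2|\mathrm{top}(\pi)|/H^2$ entries. These top sizes sum to at most $nH$. A path of class $H$ has $O(D+2^H/H^2)=O(2^H/H)$ entries by the count in part 1, and there are $O(n/2^H)$ such paths.

(3) Each fringe leaf is at distance less than $\Delta$ from $l(v)$ for all nodes $v$ of the epoch, or at distance less than $\Delta$ from $r(v)$ for all of them. One bit for the side and the leaf's position modulo $2\Delta$ therefore identify it. Sort these codes and $\gamma$-code their gaps. ∎

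**Lemma 7.** Fix a path and a level. Suppose we are given intervals of nodes, called *spans*, with at most $Q$ containing any node. Cut each epoch greedily, from the bottom, into maximal *runs* that meet at most $2Q$ spans. Then
$$Q\cdot\#\text{runs}\le Q\cdot\#\text{epochs}+\#\text{spans}.$$

*Proof.* If a run $R$ is followed in its epoch by a node $x$, then $R\cup\{x\}$ meets more than $2Q$ spans. More than $Q$ of them begin at a node of $R\cup\{x\}$ other than its lowest. These node sets are disjoint for different runs. ∎

**Directory.** For each level, mark the highest node of every run in the numbering of Lemma 5(3). Concatenate these bit vectors, and do the same for epochs. The total length is $O(nH)$, and the number of ones is at most twice the number of runs. A level is present on a path exactly when its top is marked. Rank queries then locate the records of the run and epoch containing a given node in constant time.

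## 4. Proof of Theorem 1

Here $F=H=2\lceil\log D\rceil+4$, and the space budget is $O(n\log H)$ bits.

### 4.1 A version visits O(1) bands on average

**Lemma 8.** There are $O(n)$ pairs (version, $j$) such that the version lies in band $j$ at some node.

*Proof.* Consider a creation for colour $d$ at a non-bottom node $v$ with side child $s$. Put $\delta=f(s,d)\ge1$. Call the creation *small* if $\delta<F$, and *large* otherwise.

A small creation has $f(s,d)<F\le f(v,d)$. A leaf of colour $d$ has at most one such edge above it. Hence
$$\sum_{\text{small}}\delta\le n.\tag{2}$$
There are at most $\sum_s|s|/F\le n$ large creations. By (1), there are $O(n)$ creations at bottoms. So there are $O(n)$ versions.

A version whose rank grows from $r$ to $r'$ visits at most $2+\log(r'/r)$ bands. Define the *cost* of a creation as the total increase of $\log(\text{rank})$ over the versions it overtakes. It suffices to show that the total cost is $O(n)$. Overtaking ranks $r,\dots,r+h-1$ costs $\log((r+h)/r)$. Creations at bottoms overtake nothing.

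*Small creations.* A creation that raises a frequency from $a$ to $a+\delta$ *crosses* the integers in $[a,a+\delta)$. It overtakes only versions whose weights it crosses. This also holds if its colour had no version, because then $a<F$.

Fix a path and an integer $w$. Let $m_w$ be the number of versions of weight $w$, and $c_w$ the number of small creations crossing $w$. When the $i$-th of these creations occurs, the previous $i-1$ have left distinct colours with weights above $w$. So the overtaken versions of weight $w$ occupy at most $m_w$ consecutive ranks, starting at rank $i$ or later. Their total cost is at most
$$\sum_{i=1}^{c_w}\log\frac{i+m_w}{i}=\log\binom{m_w+c_w}{c_w}\le m_w+c_w.$$
By (2) and the bound on versions, this sums to $O(n)$ over all paths and all $w$.

*Large creations.* Suppose $v$ has $q\le|s|/F$ of them. The $i$-th receives rank at least $i$, so it costs at most $\log(M(v)/i)$.

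Put $Y=2^{c(v)+1}/F$. Then $M(v)\le Y$; for class $H$ this follows from $DH\le2^H$. Also $|s|/F\le Y$. The function $x\log(eY/x)$ increases on $(0,Y]$, so the cost at $v$ is at most
$$q\log\frac{eY}{q}\le\frac{|s|}{F}\log\frac{e\,2^{c(v)+1}}{|s|}\le\frac{4|s|}{F}\bigl(c(v)-c(s)\bigr).$$
Charge this equally to the leaves of $s$. The class differences above any leaf sum to at most $H=F$, so each leaf pays at most 4. ∎

### 4.2 Frequent colours

**Checkpoints.** We store every checkpoint entry in $O(H)$ bits, which totals $O(n)$ bits by Lemma 6(2). An entry holds its colour $d$ and a number below $2^H$. On a path of class below $H$, the number is $f(u,d)$. On a path of class $H$, it is $f(\mathrm{top},d)-f(u,d)$.

To recover $f(\mathrm{top},d)$, cut $A$ at the interval endpoints of all tops of class $H$, and mark the cuts in a bit vector. If such tops exist, this gives $O(n/2^H)$ segments. As in [18], list the count of each colour in each segment, colour by colour. These are $O(n)$ integers with sum $n$. Their prefix sums take $O(n)$ bits and give $f(\mathrm{top},d)$ in constant time.

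For an epoch, let $\theta$ be the weight of its $2K$-th checkpoint entry, or $F$ if there is none. Let $\mathrm{base}(d)$ be the checkpoint weight of $d$ if $d$ is listed, and $\theta$ otherwise.

**Runs.** The span of a version at level $j$ is the set of nodes where it lies in band $j$. Apply Lemma 7 with $Q=K$. By Lemmas 6(1) and 8,
$$\sum_{\text{all runs}}K=O(n).\tag{3}$$

Give each version a *witness*: a leaf of its colour in the side child of its creation node. For a version created at the bottom, take any leaf of its colour below that node. Witnesses on one path are distinct. For a node $v$ of the path, a witness lies in $I(v)$ exactly when its version was created at or below $v$.

The record of a run contains the versions whose spans meet the run and whose witnesses lie in the fringe. For each we store its witness and an *increment*. The increment is its weight minus the weight of the previous recorded version of that colour, in creation order. If there is no previous one in this record, we subtract $\mathrm{base}(d)$ instead.

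*Increments are non-negative.* The only case to check is an unlisted colour when the checkpoint has $2K$ entries. Then at least $2K$ live versions have weight at least $\theta$ throughout the epoch. So a version in band $j$ has weight at least $\theta$.

*Increments in a record sum to less than $\Delta$.* In a non-initial epoch, $\mathrm{base}(d)\ge f(u,d)$ for every $d$. In an initial epoch, the fringe is all of $I(z)$. Either way, the increments of $d$ sum to at most the number of fringe leaves of colour $d$.

By Lemma 6(3) and $\gamma$-coding of the increments plus one, a record takes $O(K\log H)$ bits. By (3) and F1, the records and the directory take $O(n\log H)$ bits.

**Decoding one level at $v$.** Read the checkpoint and the record. Access $A$ at each recorded witness in $I(v)$. For every colour listed in the checkpoint or found in this way, compute
$$\mathrm{est}(d)=\mathrm{base}(d)+\sum(\text{increments of }d\text{ with witnesses in }I(v)).$$
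To collect equal colours, use a scratch table with one $O(H)$-bit cell for each colour having at least $F$ leaves in the whole tree. This takes $O(n)$ bits and is addressed by rank on a $D$-bit vector. Decoding takes $O(K)$ time and accesses.

Each estimate is the weight of a version created at or below $v$. Hence
$$F\le\mathrm{est}(d)\le f(v,d).\tag{4}$$

Moreover, *every colour in $B_j(v)$ receives its exact frequency*. If the witness of its live version lies in the fringe, that version is recorded and the sum telescopes to its weight. Otherwise the epoch is non-initial and the version was already live at $u$. Its rank there was also below $2K$, so it is in the checkpoint. No later version of that colour has its witness in $I(v)$.

**Sorting one level in $O(K)$ time.** Every estimate is a base plus a number in $[0,\Delta)$. The possible bases are the checkpoint weights followed by $\theta$, and are already sorted.

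Replace each gap between consecutive bases by the minimum of that gap and $\Delta$, and shift the smallest base to 0. This preserves all comparisons between estimates. The resulting $O(K)$ keys have value $O(K^2H^3)$.

If $K\ge\sqrt H$, radix sort takes $O(K)$ time. Otherwise all keys together occupy $O(\sqrt H\log H)=o(\log n)$ bits, and a table lookup gives their order.

**The query.** Process the present levels with $K\le k$ in increasing order, merging each sorted list into the result so far. The sizes form a geometric series, so this takes $O(k)$ time and accesses. Keep only the first copy of each colour.

If $M(v)=0$, the list is empty by (4). Otherwise put $k'=\min(k,M(v))$, and let $\tau$ be the weight at rank $k'$. The colours of ranks $1,\dots,k'$ appear with exact frequencies. Every other colour has true frequency at most $\tau$. The first $k'$ entries have estimates at least $\tau$, so by (4) they are exact and form a correct answer.

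If the list has fewer than $k$ colours, it consists of all frequent colours, and we continue as follows.

### 4.3 Infrequent colours

**The frequencies that occur.** Let $W(v)=\{f(v,d):1\le f(v,d)<F\}$. Then $|W(v)|\le\min(F,\sqrt{2|v|})$. By Lemma 5(1), this upper bound sums over all tops to
$$O\Bigl(\sum_c n2^{-c/2}+nH/2^H\Bigr)=O(n).$$

Suppose $v$ is joined to $u$ and has side child $s$. Each element of $W(v)\mathbin\triangle W(u)$ either lies in $W(s)$, or equals $f(u,d)$ or $f(v,d)$ for a colour $d$ occurring in both children. A colour with $m\ge1$ leaves occurs in both children of exactly $m-1$ nodes. Therefore, in the numbering of Lemma 5(3), the symmetric differences between consecutive sets have total size $O(n)$. The sum over tops also pays for the transitions between paths.

Store these differences as one sequence of bit toggles, each taking $\lceil\log H\rceil$ bits. Store each node's position in the sequence by prefix sums. After every $\lceil H/\log H\rceil$ toggles, store the current $H$-bit mask. The space is $O(n\log H)$.

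The toggles since the last stored mask occupy $O(\log n)$ bits, so $O(1)$ table lookups recover $W(v)$. Further lookups list it in decreasing order in constant time per element.

**Links.** A *link* is a pair $(x,d)$ with $1\le f(x,d)<F$, where $x$ is a leaf or both children of $x$ contain $d$. Its weight is $f(x,d)$. There are fewer than $2n$ links.

Put the links into buckets ordered by weight and then by the postorder number of $x$. The unary bucket sizes form a bit vector of length $O(nH)$ with $O(n)$ ones. In $O(n\log H)$ bits, it gives the bucket of any link and the range of links of a given weight in a given subtree.

To recover colours, give every link a label. A link at a leaf has label 1. For an internal node $x$, let $s$ be its smaller child. If $|s|<D$, the label is the offset in $I(s)$ of a leaf of colour $d$. Otherwise the label is $d$ itself.

The labels at $x$ are distinct and lie in $[1,\min(|s|,D)]$. Also $\sum_x\min(|s|,D)=O(nH)$: a leaf lies in $O(H)$ smaller children of size below $D$, and at most $n/D$ nodes have two children of size at least $D$.

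Sort each bucket by label, and store its first label and the subsequent gaps. These are $O(n)$ integers with sum $O(nH^2)$. Their prefix sums take $O(n\log H)$ bits. So the colour of any link is available in constant time with at most one access to $A$.

**Reporting.** The *key* of $(x,d)$ is the depth of the lowest ancestor of $x$ that has more leaves of colour $d$ than $x$ has. It is $-1$ if there is no such ancestor. We store only a range-minimum structure on the keys.

A link $(x,d)$ in the subtree of $v$ is *active* if $f(x,d)=f(v,d)$. Equivalently, its key is less than the depth of $v$. Every infrequent colour occurring below $v$ has exactly one active link, at the lowest common ancestor of its leaves in $I(v)$.

Process the values $w\in W(v)$ in decreasing order, marking reported colours in a scratch array. When we reach $w$, all colours of larger frequency have been reported. So a link of weight $w$ in the subtree, when first examined, is active exactly when its colour is unmarked.

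Examine the link of minimum key in the range for $w$. If it is inactive, the whole range is inactive and is discarded. Otherwise report its colour with frequency $w$ and recurse on both sides. Stop after $k$ outputs in total.

Every processed $w$ gives an output, and every output causes at most two further range-minimum queries. The cost is $O(k)$ time and accesses. This proves Theorem 1. ∎

## 5. Proof of Corollary 2

Apply Theorem 1 to the suffix tree of $T$, coloured by $A$. The interval of an occurring pattern is the interval of a node.

For (a), store $A$ explicitly. For (b), compute $A[i]$ from the suffix-array entry and a bit vector of separator positions.

For (c), we may assume $D>\sigma$, since otherwise (a) applies. We need constant-time access to $A$ in $O(n\log\sigma\,(\log_\sigma D)^\varepsilon)$ bits, a bound that absorbs $O(n\log\log D)$. We adapt the constructions of Grossi and Vitter [13] and Rao [14].

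Compare suffixes only up to their first #, which is the smallest symbol, and break ties by document number. This changes neither the interval of a pattern nor the document frequencies in it, so we may build Theorem 1 on this order. Now $A[i]=i$ for $i\le D$.

Put $h=\lceil1/\varepsilon\rceil$ and $a=\lceil(\log_\sigma D)^{1/h}\rceil$. Let $x(i)$ be the distance from suffix $i$ to its separator. When $x(i)$ is a positive multiple of $a^h$, mark $i$ and store $A[i]$. This takes $O(n\log\sigma)$ bits.

Every other suffix with $x(i)>0$ has a *type* $t=ra^e$, the value of the lowest nonzero base-$a$ digit of $x(i)$. Here $1\le r<a$ and $e<h$. For each type, mark its suffixes in a bit vector. For each marked suffix store the pair
$$(\text{its first }t\text{ symbols},\ \text{the rank of the suffix }t\text{ positions later}).$$

Within a type these pairs increase with $i$, and they have $O(\log n)$ bits. If the type has $m_t$ suffixes, Elias–Fano coding takes $O(m_t\,t\log\sigma+n)$ bits. At most $n/a^e$ suffixes have exponent $e$, and there are fewer than $ha$ types. The total is $O(han\log\sigma)$ bits, as required.

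Following a pair stays within the document and clears one digit of $x(i)$. After at most $h$ steps we reach a stored value or a separator. ∎

## 6. Proof of Theorem 3

Take $H=2\lceil\log n\rceil+4$ and $F=H^2$, and put
$$y=\lceil H^{\varepsilon/5}\rceil,\qquad b=\lfloor\tfrac14\log_\sigma y\rfloor .$$

We use the following known operations, all available in $O(n\log\sigma)$ bits:

- Finding the interval of $P$ takes $O(p)$ time [15].
- Suffix-array and inverse suffix-array access take $O(\log^\eta n)$ time for any fixed $\eta>0$ [13].
- With per-document CSAs, counting a given document in an interval of $A$ takes $O(\log\log n)$ such accesses ([12, 16]; see also [1, Appendix D]).

Thus accessing $A$, or computing the frequency of $P$ in a given document, takes $O(y)$ time.

If $b<3$, then $\log\sigma=\Omega(\log\log n)$ and Corollary 2(b) proves the theorem. Assume $b\ge3$. There are then at most $y$ strings of length at most $3b$, and
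$$(n/b)\log H=O(n\log\sigma).\tag{5}$$

Assume $P$ occurs. Let $N_w$ be the number of documents containing it at least $w$ times. We construct two kinds of candidate lists:

- **(I)** a list of $O(ky)$ documents containing the frequent documents of ranks $1,\dots,\min(k,N_F)$;
- **(II)** for any given $1\le w\le F$, a list of $O(ky^3)$ documents containing at least $\min(k,N_w)$ distinct documents of frequency at least $w$.

Each candidate is produced in $O(y)$ time, after $O(p+y)$ initial work.

These lists suffice. Remove duplicates and compute exact frequencies. If list (I) has $k$ frequent documents, it contains an answer. Otherwise $N_F<k$. List (II) decides whether $N_w\ge k$, so binary search finds the largest $w<F$ with $N_w\ge k$. The lists for $w$ and $w+1$ together contain an answer. If there is no such $w$, the list for 1 contains every document with an occurrence.

Sort the final candidates by deterministic integer sorting [19], at $O(\log\log n)$ time each. The total time is $O(p+ky^4\log H)=O(p+k\log^\varepsilon n)$.

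### 6.1 List (I) in O(n) bits

Use Section 3 on the suffix tree. A *group* consists of the versions on one path with the same colour and the same value of $\lfloor\text{weight}/y\rfloor$. Call this value the group's *window*.

**There are $O(n/y)$ groups.** By (1), there are $O(n/H)$ groups that are the first of their colour on their path. Any other group is opened by a creation that increases a frequency of at least $F\ge y$ by some $\delta$.

If $\delta\ge y$, both children have at least $y$ leaves of the colour. There are at most $n/y$ such creations in total.

The creations with $\delta<y$ have total increase at most $n$, by the argument for (2). In the histories of the (path, colour) pairs, they form $O(n/y)$ maximal consecutive stretches. A stretch of total increase $x$ opens at most $1+x/y$ groups. This proves the claim.

**There are $O((n/y)\log H)$ pairs (group, band visited).** The initial rank of a version of weight $w$ is the number of live versions of weight at least $w$ just after its creation. So versions of equal weight on a path have distinct initial ranks. Let $r(g)$ be the smallest initial rank in group $g$. Then
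$$\text{in one window of one path, at most }yr\text{ groups have }r(g)\le r.\tag{6}$$

Fix a path and a window $i\ge1$ with $m_i$ groups. Let $a_i$ be the number of colours of frequency at least $iy$ at the top. All ranks in this window are at most $a_i$. By (6), the $t$-th smallest $r(g)$ is at least $t/y$. The number of pairs is therefore at most
$$\sum_{t=1}^{m_i}\Bigl(2+\log\frac{ya_i}{t}\Bigr)\le m_i\Bigl(2+\log\frac{eya_i}{m_i}\Bigr)=O\Bigl(m_i\log H+\frac{ya_i}{H^2}\Bigr),$$
using $\log x\le2\log H+x/H^2$. Now $\sum_i ya_i\le|\mathrm{top}|$, and the top sizes sum to at most $nH$. The claim follows.

**Runs.** The span of a group at level $j$ extends from the first to the last node where one of its versions lies in band $j$.

At most $4Ky$ spans contain a node $v$. Indeed, each such group contains the live version of its colour at $v$. Fewer than $2K$ of these versions have rank below $2K$. For any other group, let $\theta_v$ be the weight at rank $2K$ at $v$. Its live version has weight at most $\theta_v$. It later has a version in band $j$, whose weight is at least $\theta_v$. So the group's window is that of $\theta_v$, and $r(g)<2K$. By (6), there are at most $2Ky$ such groups.

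Apply Lemma 7 with $Q=4Ky$. By Lemma 6(1) and the bound on pairs,
$$\sum_{\text{all runs}}Q=O\bigl(yn/H+(n/y)\log H\bigr)=O(n/\log H).$$

For each span meeting a run, record one fringe leaf of its colour, if there is one. Store only colours in the checkpoints. By Lemma 6 and F1, the records, checkpoints and directory take $O(n)$ bits.

A colour in $B_j(v)$ either occurs in the fringe and is recorded, or its live version is in the checkpoint. Reading the checkpoints and records of the present levels with $K\le k$ gives list (I).

### 6.2 List (II) when P has a period at most 3b

This case includes all patterns of length at most $3b$.

Split the thresholds into ranges $J_i=(iy,(i+1)y]$ for $0\le i<F/y$, and put $g_i=iy+1$. Then
$$\sum_{i\ge1}1/g_i=O((\log H)/y).\tag{7}$$

Call a document *short* if its length is below $b$, and *long* otherwise. There are at most $n/b$ long documents.

**Long documents.** The pattern is a prefix of $X^\infty$ for some nonempty $X$ with $|X|\le3b$. Fix $X$ and $w$. As the prefix grows, the set of documents containing it at least $w$ times shrinks. So the long documents of length at least $w$ have an ordering in which each of these sets is an initial segment.

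For a range $J_i$ there are at most $y^2$ such orderings. Give each long document of length at least $g_i$ a *priority*: the minimum of $\lfloor\log(\text{position})\rfloor$ over the orderings containing it. At most $2ky^2$ documents have priority at most $\log k$, and they include the first $k$ of every ordering.

Store the pairs (priority, document), in that order, in a bit vector of length $DH$ with at most $\min(n/b,n/g_i)$ ones. Select queries list the required documents. By F1, (5) and (7), all ranges together take $O(n\log\sigma)$ bits.

**Short documents.** For each distinct content $X$, store the identifiers of its $D_X$ copies by Elias–Fano coding. We have
$$D_X\log(2+D/D_X)=O\bigl(D_X(|X|+1)\log\sigma+D\sigma^{-2(|X|+1)}\bigr),$$
which sums to $O(n\log\sigma)$. Add the first $k$ identifiers from each of these at most $y$ lists.

The candidates now contain either all qualifying documents or at least $k$ of them.

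### 6.3 List (II) for all other patterns

**Lemma 9.** There is a set $S$ of $O(n/b)$ text positions with the following property. For every occurring pattern with no period at most $3b$, we can compute in $O(p+y)$ time an offset $0\le a<b$ such that $x+a\in S$ for every occurrence $x$.

*Proof.* Call a position *periodic* if the substring of length $3b-1$ starting there has a period at most $b/3$. Kempa and Kociumaka [17] give a *synchronizing set* of $O(n/b)$ positions with two properties:

- membership of $x$ depends only on the $2b$ symbols starting at $x$;
- the set meets $[x,x+b)$ for every non-periodic $x\le n-3b+2$.

Put this set into $S$. If the occurrences of $P$ are non-periodic, a table of the strings of length $2b$ finds the offset.

For a periodic $x$, let $\lambda(x)\ge3b-1$ be the length for which its shortest period continues from $x$. Add $x$ to $S$ if $\lambda(x)\equiv3b-1\pmod b$.

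Two periodic positions at distance less than $b$ have substrings overlapping in at least $2b$ symbols. By the Fine–Wilf lemma they have the same shortest period, and it ends at the same place. Their $\lambda$ values differ by their distance, so at most one of them is added. Hence $O(n/b)$ positions are added.

If the occurrences of $P$ are periodic, the period breaks inside $P$. So all occurrences have the same $\lambda$, which is computable from $P$. Take $a=(\lambda-(3b-1))\bmod b$. Then $x+a$ is periodic and $\lambda(x+a)=\lambda-a$, so $x+a\in S$. ∎

Build the compacted trie of the suffixes starting in $S$, make it binary, and colour its $N=O(n/b)$ leaves by document. A bit vector over the suffix array translates leaves and intervals between this tree and the full one. Decompose it into paths as in Section 3.1.

Write $P=XY$ with $|X|=a$. Let $v$ be the node whose leaves are the sampled suffixes beginning with $Y$. By Lemma 9, the occurrences of $P$ correspond exactly to the leaves below $v$ that are preceded by $X$ in the text. Define
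$$S_{X,w}(u)=\{d:\text{at least }w\text{ leaves of colour }d\text{ below }u\text{ are preceded by }X\}.$$
These sets grow towards the root. We must cover $\min(k,|S_{X,w}(v)|)$ members of $S_{X,w}(v)$, so we may assume $k\le|v|$. Let $z$ be the top of the path of $v$. Then $|z|<2|v|$.

**Case $k\le|z|/H^5$.** For every path and every pair $(X,w)$, store the first $\lfloor|\mathrm{top}|/H^5\rfloor$ colours to enter $S_{X,w}$ as we go up the path, padding arbitrarily. The first $k$ entries suffice. There are $O(H^3)$ pairs, at most $NH/H^5$ entries per pair, and $O(H)$ bits per entry. With prefix sums for addressing, this takes $O(n)$ bits.

**Case $k>|z|/H^5$.** Let $\rho$ be the smallest number in $\{1,y^{-1},y^{-2},\dots\}$ with $\rho|v|\ge k$. Then $\rho|v|<yk$. Also $\rho>H^{-5}$, so only $O(1)$ values of $\rho$ arise. We build the following for each of them and each range $J_i$.

Working upwards, choose $S^\rho_{X,w}(u)\subseteq S_{X,w}(u)$ of size $\min(|S_{X,w}(u)|,\lfloor\rho|u|\rfloor)$, containing the sets chosen at both children. This is possible because the children's size bounds sum to at most $\lfloor\rho|u|\rfloor$.

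Let $\Gamma(u)$ be the union of these sets over all $|X|<b$ and $w\in J_i$. The sets $\Gamma$ also grow towards the root. For the query, $\Gamma(z)$ contains $S^\rho_{X,w}(v)$ and has at most $y^2\rho|z|<2ky^3$ members. It remains to list $\Gamma(z)$.

Call $(z',d)$ a *seed* if $z'$ is a top, $d\in\Gamma(z')$, and no top strictly below $z'$ has $d$ in its set. Then $\Gamma(z)$ is exactly the set of colours of the seeds in the subtree of $z$. Seeds of one colour have disjoint subtrees, each with at least $g_i$ leaves of that colour. So there are at most $N/g_i$ seeds.

Concatenate the leaf intervals of all tops in preorder. This gives at most $NH$ positions. One shared bit vector of $O(N\log H)+o(n)$ bits marks the interval starts. For each seed $(z',d)$, mark one leaf of colour $d$ in the interval of $z'$. By F1 these marks take $O((N/g_i)\log H+n/H^2)$ bits.

The seeds below $z$ form a range of marks, and the colour of any seed costs one access to $A$. The listing structure of F4 therefore lists $\Gamma(z)$ in $O(y)$ time per colour, with $O(1)$ further bits per seed.

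By (7) and (5), all ranges and all values of $\rho$ together take $O(N\log H+n)=O(n\log\sigma)$ bits. This completes list (II) and proves Theorem 3. ∎

## 7. Proof of Theorem 4

Let $\ell$ be the largest power of two with $\ell^{\ell+1}\le D$. For large $D$, $\log\ell=\Theta(\log\log D)$. We may assume $\ell\ge16t$, since otherwise the claimed bound is trivial.

**The tree.** Take $Z$ blocks of $\ell$ leaves, where $Z$ is a multiple of $\ell^\ell$ and $n/2\le\ell Z\le n$. For $j=1,\dots,\ell$, each aligned group of $\ell^j$ blocks is the leaf set of a node of *tier* $j$. Any remaining leaves hang from the root and have a fixed colour.

In a node of tier $j$, pair the $i$-th block of its first half with the $i$-th block of its second half. Call this pair an *item* of tier $j$. There are $m=\ell Z/2$ items.

**The colourings.** For each block, choose a bijection between its leaves and the tiers. For each item, choose $\beta\in\{1,\dots,\ell\}$. The two leaves assigned to tier $j$ in an item of that tier receive the colour $(j,i,\beta)$.

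This uses at most $\sum_j\ell^{j+1}/2\le D$ colours. The logarithm of the number of colourings is
$$Z\log(\ell!)+m\log\ell=3m\log\ell-O(n).\tag{8}$$

**The queries.** Query every node of tier $j$ with $k=2\ell^j$. Below this node, a colour of a higher tier occurs at most once, because its occurrences are at least $\ell^{j+1}/2$ blocks apart. There are at most $\ell^j$ colours of lower tiers. Exactly $\ell^j/2$ colours of tier $j$ occur, twice each.

So every valid answer contains all these tier-$j$ colours, and reveals the $\beta$ of each tier-$j$ item in the node. Together, the queries of one tier make at most $2tZ$ accesses.

Fix a colouring and its index of $r$ bits. Choose a uniformly random set $J$ of $h=\lfloor\ell/(16t)\rfloor$ tiers. An item whose tier is in $J$ is *good* if no query of another tier in $J$ accesses either of its leaves. The expected number of items of tiers in $J$ that are not good is at most
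$$(h/\ell)^2\cdot\ell\cdot2tZ\le hZ/8.$$
Hence some $J$ has at least $3hZ/8$ good items.

**The encoding.** Write the index, $J$, and the set of good items, in $r+O(n)$ bits. For every other item, write $\beta$ and its two leaf offsets, in $3\log\ell$ bits.

Now simulate the queries of the tiers in $J$ in a fixed order. Suppose a query of tier $j$ accesses a leaf whose colour has not yet been described. That leaf belongs to a good item, which must have tier $j$. The access therefore identifies the item and one of its offsets. Write only $\beta$ and the other offset.

Finally, for each good item never accessed, write its two offsets. Its $\beta$ is known from the query answers.

A decoder can repeat the simulation and recover the colouring. Every good item costs $2\log\ell$ bits, so the encoding has length at most
$$r+O(n)+3m\log\ell-\tfrac38hZ\log\ell .$$
Comparing with (8) and using $h\ge\ell/(32t)$ gives $r\ge\Omega((n/t)\log\log D)-O(n)$. ∎
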